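\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\bh}{\mathbb H}
\newcommand{\al}{\alpha}

\begin{document}

\title{Accelerations of Weyl geodesics and quaternionic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrdina and Slov\'ak proved that, in dimensions at least eight, the morphisms
of almost quaternionic geometries are exactly the diffeomorphisms which
preserve the unparameterized geodesics of the Weyl connections. We give a
short proof which does not use the theory of planar mappings. It consists of
subtracting the accelerations of two geodesics with the same velocity,
followed by a few lines of linear algebra. Independently of this, we also
shorten the proofs of their general theorems on planar mappings.
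\end{abstract}

\maketitle

\frenchspacing

On a manifold with a field of endomorphisms $F$, one may relax the geodesic
equation by asking only that the acceleration of a curve $c$ lie in the span
of $\dot c$ and $F(\dot c)$. Such planar curves, and the mappings preserving
them, were studied by Mike\v s and Sinyukov \cite{MS}. An almost quaternionic
manifold has a distinguished class of connections, due to Oproiu, see
\cite{O, AM}, which are its Weyl connections in the sense of \cite{CS}. Hrdina
and Slov\'ak described the geodesics of these connections as planar curves and
proved that they determine the geometry \cite[Theorem 3.1]{HS}. See also the
thesis \cite{H1}, and \cite{HS2, H2} for the almost product and almost complex
analogues.

The proof in \cite{HS} has three stages. The first and longest determines the
difference tensor of two connections related by a planar mapping, by showing
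that certain coefficients are smooth, homogeneous and additive. The second
deduces that quaternionic lines are preserved. The third uses a family of
curves with prescribed accelerations to pass from the lines to the structure.
We know of no earlier proof which avoids the first stage.

The point of this note is that the difference tensor need not be determined,
because it cancels when we compare two curves with the same velocity. The
complete proof of the main theorem is in Section \ref{s3} and uses only the
standard facts recalled in Section \ref{s1}. Section \ref{s2} is independent
of it and contains a short proof of the two general theorems of
\cite[Section 2]{HS}.

The ingredients have precedents. Testing a mapping on planar curves with a
given tangent is the classical approach, cf. \cite{MS}. That the accelerations
fill the quaternionic line of the velocity is noted in \cite[3.5]{HS}, cf.
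also \cite{CSZ}. Our Lemma \ref{linear} is implicit at the end of
\cite[3.5]{HS} and is a special case of known reflexivity criteria for
operator spaces \cite{D}. Its proof adapts the usual argument that an operator
for which every nonzero vector is an eigenvector is scalar. Our contribution
is to show that these elementary facts already suffice.

\section{Background on almost quaternionic geometry}\label{s1}

Manifolds and mappings are smooth, and $E$ denotes the identity of $TM$.
Curves are defined on open intervals and have nowhere vanishing velocity.

\begin{definition}
An almost quaternionic structure on $M$ is a rank four subbundle
$Q\subset T^*M\otimes TM$ which has local frames $E,J_1,J_2,J_3$ with
$$
J_1^2=J_2^2=-E,\qquad J_3=J_1J_2=-J_2J_1.
$$
A diffeomorphism $f:(M,Q)\to(M',Q')$ is a morphism if $f^*Q'=Q$.
\end{definition}

\subsection{Quaternionic lines}\label{lines}
For $X\in T_xM$ we put $Q(X)=\{F(X);\ F\in Q_x\}$. The fibre $Q_x$ is a
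division algebra, isomorphic to $\bh$. Hence for $X\ne0$ the {\em quaternionic
line} $Q(X)$ has the basis $X,J_1X,J_2X,J_3X$, and $Q(Z)=Q(X)$ for every
nonzero $Z\in Q(X)$. In particular, two different lines meet only in zero.

\subsection{Weyl connections}\label{weyl}
Let $\dim M\ge8$. The {\em Weyl connections} are the linear connections which
preserve $Q$ and have the canonical normalized torsion. We quote two standard
facts about them, see \cite{O, AM, CS} or the summary in
\cite[Section 2]{KWZ}. They are also the starting point of \cite{HS}.
\begin{itemize}
\item[(W1)] Weyl connections exist, and their pullbacks by morphisms are again
Weyl connections.
\item[(W2)] If $\nabla$ is a Weyl connection, then the Weyl connections are
exactly the connections $\nabla+S^\xi$, where $\xi$ is a one--form on $M$ and
$$
S^\xi(X,Y)=\xi(X)Y+\xi(Y)X
-\sum_{a=1}^3\bigl(\xi(J_aX)J_aY+\xi(J_aY)J_aX\bigr).
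$$
\end{itemize}
Only the values on the diagonal will matter:
\begin{equation}\label{diag}
S^\xi(X,X)=2\xi(X)X-2\sum_{a=1}^3\xi(J_aX)J_aX\ \in\ Q(X).
\end{equation}

By a {\em Weyl geodesic} we mean a curve which is, up to parametrization, a
geodesic of some Weyl connection. A curve $c$ is {\em $\bh$--planar} if
$\nabla_{\dot c}\dot c\in Q(\dot c)$ for a Weyl connection $\nabla$. By
\eqref{diag}, this condition does not depend on the choice of $\nabla$. Nor
does it depend on the parametrization, a change of which only rescales the
acceleration and adds a multiple of $\dot c$. So every Weyl geodesic is
$\bh$--planar.

\section{Planar curves and planar mappings}\label{s2}

Nothing in this section is used in Section \ref{s3}. We begin with the general
setting of \cite{HS}.

\begin{definition}
An $A$--structure on $M$ is a subbundle $A\subset T^*M\otimes TM$ containing
$E$. The hull of $X\in T_xM$ is $A(X)=\{F(X);\ F\in A_x\}$, and a curve $c$ is
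$A$--planar for a connection $\nabla$ if $\nabla_{\dot c}\dot c\in A(\dot c)$.

A pair $X,Y\in T_xM$ is independent for $A$ if $F(X)+G(Y)=0$ with $F,G\in A_x$
implies $F=G=0$. The structure has generic rank if the independent pairs form
an open dense subset of each $T_xM\times T_xM$.
\end{definition}

To decide whether a diffeomorphism maps planar curves to planar curves, we may
pull everything back and assume that it is the identity.

\begin{theorem}\label{general}
Let $M$ carry linear connections $\nabla$ and $\hat\nabla$, an $A$--structure,
and a $B$--structure of generic rank. Let $P$ be the symmetrization of
$\hat\nabla-\nabla$. Then all $A$--planar curves of $\nabla$ are $B$--planar
for $\hat\nabla$ if and only if there is a smooth $B$--valued one--form
$X\mapsto\al_X$ such that, for all $X\in TM$,
$$
P(X,X)=\al_X(X)\qquad\text{and}\qquad A(X)\subset B(X).
$$
\end{theorem}

In a local frame $F_i$ of $B$, the first condition reads
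$P=\sum\al_i\odot F_i$. Thus the case $A=\langle E\rangle$ is the first
theorem of \cite[Section 2]{HS}, and the general case then gives the second.
As in that paper, the algebraic step is a polarization. Using both $X+Y$ and
$X-Y$ removes the need for regularity and limit arguments.

\begin{lemma}\label{quadratic}
Let $V$ be a finite--dimensional real vector space, and let
$B\subset V^*\otimes V$ be a subspace admitting an independent pair. If
$P\in S^2V^*\otimes V$ satisfies $P(Z,Z)\in B(Z)$ for all $Z$, then there is a
unique linear map $\al:V\to B$ with $P(Z,Z)=\al_Z(Z)$ for all $Z$.
\end{lemma}

\begin{proof}
Fix $X$ such that the open set $U=\{Y;\ (X,Y)\text{ is independent}\}$ is
nonempty, and fix $F\in B$ with $P(X,X)=F(X)$. For $Y\in U$ choose
$G,H_\pm\in B$ with
$$
P(Y,Y)=G(Y),\qquad P(X\pm Y,X\pm Y)=H_\pm(X\pm Y).
$$
The sum of the equations for $X+Y$ and $X-Y$ is
$$
2F(X)+2G(Y)=(H_++H_-)(X)+(H_+-H_-)(Y),
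$$
so $H_++H_-=2F$ and $H_+-H_-=2G$. Their difference therefore gives
$$
2P(X,Y)-F(Y)=G(X).
$$
The left hand side is linear in $Y$. It lies in $B(X)$ for $Y\in U$, hence for
all $Y\in V$. Evaluation at $X$ is an isomorphism $B\to B(X)$, so the formula
$\al_Y(X)=2P(X,Y)-F(Y)$ defines a linear map $\al:V\to B$. For $Y\in U$ we get
$\al_Y=G$. Thus the quadratic maps $P(Y,Y)$ and $\al_Y(Y)$ agree on $U$, and
hence everywhere. Finally, $P(Y,Y)$ determines $\al_Y$ for $Y\in U$, which
gives uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
The conditions are sufficient because
$\hat\nabla_{\dot c}\dot c=\nabla_{\dot c}\dot c+P(\dot c,\dot c)$.
Conversely, take $0\ne X\in T_xM$ and $F\in A_x$. Extend $F$ to a local
section of $A$ and solve $\nabla_{\dot c}\dot c=F(\dot c)$, $\dot c(0)=X$, for
a short time. The solution is $B$--planar for $\hat\nabla$, so
$F(X)+P(X,X)\in B(X)$. The choice $F=0$ gives $P(X,X)\in B(X)$, and
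subtraction gives $A(X)\subset B(X)$.

Lemma \ref{quadratic} now provides $\al$ at each point. By its uniqueness
part, the bundle map $T^*M\otimes B\to S^2T^*M\otimes TM$ sending $\al$ to $P$
is injective. So it is an isomorphism onto a subbundle, and $\al$ is smooth.
\qed

\section{Morphisms of almost quaternionic geometries}\label{s3}

The equivalence of (i) and (ii) below is the main theorem of \cite{HS}.

\begin{theorem}\label{main}
For a diffeomorphism $f:(M,Q)\to(M',Q')$ of almost quaternionic manifolds of
dimension at least eight, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is a morphism;
\item[(ii)] $f$ maps the class of Weyl geodesics of $M$ onto that of $M'$;
\item[(iii)] $f$ maps every Weyl geodesic of $M$ to an $\bh$--planar curve in
$M'$.
\end{itemize}
\end{theorem}

We need two observations about an almost quaternionic manifold $(M,Q)$ of
dimension at least eight. The first will recover the quaternionic lines from
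the geodesics, and the second recovers $Q$ from its lines.

\begin{lemma}\label{acceleration}
Let $\nabla$ be a Weyl connection, $0\ne X\in T_xM$ and $W\in Q(X)$. Then
there is a Weyl geodesic $c$ with $\dot c(0)=X$ and
$(\nabla_{\dot c}\dot c)(0)=W$.
\end{lemma}

\begin{proof}
A one--form may take arbitrary values on the basis $X$, $J_1X$, $J_2X$, $J_3X$
of $Q(X)$. So by \eqref{diag} there is a one--form $\xi$ on $M$ with
$S^\xi(X,X)=-W$. Take for $c$ the geodesic of $\nabla+S^\xi$ with
$\dot c(0)=X$.
\end{proof}

\begin{lemma}\label{linear}
If a real linear map $F:T_xM\to T_xM$ satisfies $F(X)\in Q(X)$ for all $X$,
then $F\in Q_x$.
\end{lemma}

\begin{proof}
Fix $X\ne0$. After subtracting an element of $Q_x$ from $F$, we may assume
$F(X)=0$. Let $Y\notin Q(X)$. The lines $Q(Y)$ and $Q(X+Y)$ are different,
since otherwise $X\in Q(Y)$ and so $Y\in Q(X)$. By \ref{lines},
$$
F(Y)=F(X+Y)\in Q(Y)\cap Q(X+Y)=\{0\}.
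$$
Thus $F$ vanishes outside $Q(X)$. This subspace is proper because $\dim M>4$,
and so $F=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fact (W1), applied to $f$ and $f^{-1}$, shows that (i) implies (ii). Since
Weyl geodesics are $\bh$--planar, (ii) implies (iii).

Assume (iii). Pulling back $Q'$, we may suppose that $M'=M$ and
$f=\operatorname{id}_M$. Choose Weyl connections $\nabla$ for $Q$ and
$\nabla'$ for $Q'$, and let $P=\nabla'-\nabla$ be their difference tensor.
Given $F\in Q_x$ and $0\ne X\in T_xM$, let $c$ be the Weyl geodesic from Lemma
\ref{acceleration} with $W=F(X)$. It is $\bh$--planar for $Q'$, so
$$
F(X)+P(X,X)=(\nabla'_{\dot c}\dot c)(0)\in Q'(X).
$$
This holds in particular for $F=0$. Subtracting the two relations cancels $P$
and leaves $F(X)\in Q'(X)$. Since $X$ was arbitrary, Lemma \ref{linear} for
the structure $Q'$ gives $F\in Q'_x$. Hence $Q\subset Q'$, and $Q=Q'$ because
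both bundles have rank four.
\qed

\subsection{Concluding remarks}
The theorem remains true with $\bh$--planar curves in place of Weyl geodesics
in (ii), since that condition also follows from (i) and implies (iii).

We did not need the fact that $\bh$--planar curves are locally Weyl geodesics,
cf. \cite[Theorem 3.4]{HS}, but it too can be read off \eqref{diag}. On a
short embedded arc write
$\nabla_{\dot c}\dot c=u_0\dot c+\sum_a u_aJ_a\dot c$. The coefficients are
smooth, so after shortening the arc we find a one--form $\xi$ on $M$ with
$2\xi(\dot c)=-u_0$ and $2\xi(J_a\dot c)=u_a$ along it. The arc is then a
geodesic of $\nabla+S^\xi$.

The bound on the dimension enters the argument in the last sentence of the
proof of Lemma \ref{linear}. In dimension four $Q(X)=T_xM$ for all $X\ne0$, so
that lemma fails and planarity imposes no condition on a curve.

\begin{thebibliography}{99}

\bibitem{AM} D.V. Alekseevsky, S. Marchiafava, Quaternionic structures on a
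manifold and subordinated structures, Ann. Mat. Pura Appl. 171 (1996),
205--273.

\bibitem{CS} A. \v Cap, J. Slov\'ak, Weyl structures for parabolic geometries,
Math. Scand. 93 (2003), 53--90.

\bibitem{CSZ} A. \v Cap, J. Slov\'ak, V. \v Z\'adn\'\i k, On distinguished
curves in parabolic geometries, Transform. Groups 9 (2004), 143--166.

\bibitem{D} L. Ding, On a pattern of reflexive operator spaces, Proc. Amer.
Math. Soc. 124 (1996), 3101--3108.

\bibitem{H1} J. Hrdina, Generalized planar curves and quaternionic geometries,
Ph.D. thesis, Masaryk University, Brno.

\bibitem{H2} J. Hrdina, Almost complex projective structures and their
morphisms, Arch. Math. (Brno) 45 (2009), 255--264.

\bibitem{HS} J. Hrdina, J. Slov\'ak, Generalized planar curves and
quaternionic geometry, Ann. Global Anal. Geom. 29 (2006), 349--360;
arXiv:math/0512593.

\bibitem{HS2} J. Hrdina, J. Slov\'ak, Morphisms of almost product projective
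geometries, in: Differential Geometry and its Applications, World Scientific,
2008.

\bibitem{KWZ} B. Kruglikov, H. Winther, L. Zalabov\'a, Submaximally symmetric
almost quaternionic structures, arXiv:1607.02025.

\bibitem{MS} J. Mike\v s, N.S. Sinyukov, Quasiplanar mappings of spaces with
affine connection, Soviet Math. (Iz. VUZ) 27 (1983), no. 1, 63--70.

\bibitem{O} V. Oproiu, Integrability of almost quaternal structures, An.
\c Stiin\c t. Univ. ``Al. I. Cuza'' Ia\c si 30 (1984), 75--84.

\end{thebibliography}

\end{document}
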